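\documentclass[final,times,authoryear,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Continuity of the path delay operator with spillback for arbitrary departure rates, and a network without equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies {\it dynamic network loading} (DNL) for the Lighthill-Whitham-Richards model on networks of merges and diverges, with vehicle spillback. Han, Piccoli and Friesz showed that the path delay operator is continuous for special fundamental diagrams and for departure rates that have bounded variation and avoid small positive values. We remove these restrictions. For all concave diagrams with finite wave speeds and all integrable departure rates, the DNL problem has a unique solution and the delay operator is continuous in the $L^1$ norm. We then show that the operator need not be uniformly continuous or weakly continuous, and that a {\it dynamic user equilibrium} need not exist, even on an acyclic network with triangular diagrams and three prescribed paths. Weak continuity and existence of equilibria are recovered under explicit conditions at the junctions.
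\end{abstract}

\end{frontmatter}

\section{Introduction}

A {\it dynamic user equilibrium} (DUE) is a traffic pattern in which no traveler gains by changing route or departure time. Its definition rests on the {\it path delay operator}, which takes path departure rates to path travel times and is evaluated by {\it dynamic network loading} (DNL). Existence proofs for DUE use the continuity of this operator under weak convergence of the departure rates. For models without spillback, such proofs are given by \cite{BH}, \cite{HFY} and \cite{CCL}.

Less is known for the Lighthill-Whitham-Richards (LWR) model with spillback. \cite{BY} show that solutions can be non-unique at junctions with two incoming and two outgoing roads, and that weak continuity in the turning ratios can fail. \cite{BN} obtain well-posedness by changing the model, placing a buffer in each junction. For the unbuffered merge and diverge of \cite{CTM2}, \cite{HPS} prove well-posedness when turning ratios are constant. \cite{DMS} allow route-dependent $L^\infty$ data, provided that there are no merges and traffic is uncongested. On a single road, \cite{BHM} prove that arrival times depend Lipschitz continuously, in $L^1$, on the departure rate.

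The closest work is that of \cite{HPF}, whose model we adopt. Their main theorem asserts continuity of the delay operator on networks of binary merges and diverges under three hypotheses:
\begin{enumerate}
\item every fundamental diagram is linear near zero density;
\item its slope is bounded away from zero;
\item the departure rates have total variation below $M$ and take values in $\{0\}\cup[\epsilon,M]$.
\end{enumerate}
The first two exclude the Greenshields diagram. The third excludes any departure rate that rises continuously from zero, and it defines a non-convex set, to which the usual fixed-point theorems do not apply.

We show that none of the three is needed. Instead of tracking wave fronts, we work with cumulative vehicle counts. Over a short time step the junctions decouple. A diverge becomes an obstacle problem for the label of the exiting vehicle, and a merge becomes a dissipative differential equation. Neither requires a bound on the total variation.

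One would like to go further and prove weak continuity, and hence existence of DUE, on every such network. Both statements turn out to be false. The contributions of this paper are:
\begin{itemize}
\item existence, uniqueness and continuity of the DNL for all integrable departure rates, all concave Lipschitz diagrams, and merges and diverges of any degree (Theorem \ref{main});
\item weak continuity and existence of DUE under conditions that can be checked junction by junction (Theorem \ref{weak} and Corollary \ref{due});
\item a network on which the delay operator has no uniform modulus of continuity and no DUE exists, with or without departure time choice (Theorem \ref{counter}).
\end{itemize}

Section \ref{secmodel} states the model and Section \ref{seccount} rewrites it in cumulative counts. Section \ref{secjunc} treats the two junctions. Section \ref{seccont} proves the continuity results, Section \ref{seccounter} presents the counterexample, and Section \ref{secconc} concludes. Background material and the longer proofs are in the appendices.

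\section{LWR-based dynamic network loading}\label{secmodel}

\subsection{Link dynamics}

The network is a finite directed multigraph. It includes virtual links, so that each origin feeds one link and each destination is fed by one link. Every other node is a {\it diverge} (one incoming link, one or more outgoing links) or a {\it merge} (several incoming links, one outgoing link). A finite set $\mathcal P$ of origin-destination paths is prescribed. No path repeats a link, and links on no path are deleted. The departure rates $h=(h_p)$ belong to $L^1_+\doteq L^1([0,T];\mathbb R_+^{\mathcal P})$ and are extended by zero. We write $H_p(t)=\int_{-\infty}^t h_p$.

Link $i$ is an interval $[0,L_i]$. Our only assumption on its fundamental diagram is the following.

\medskip\noindent{\bf (F)} $f_i:[0,\rho_i^{jam}]\to\mathbb R$ is concave and Lipschitz, is zero at both endpoints, and has maximum $C_i=f_i(\rho_i^c)>0$.\medskip

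\noindent The Lipschitz condition says that the speeds $v_i=f_i'(0+)$ and $w_i=-f_i'(\rho_i^{jam}-)$ are finite, as they also are in \cite{HPF}. Put $\tau_i=L_i/v_i$ and $\Delta=\min_i\min\{L_i/v_i,\,L_i/w_i\}>0$.

The density $\rho_i$ and the path fractions $\mu_i^p\in[0,1]$, which sum to one where $\rho_i>0$, satisfy
\begin{equation}\label{pde}
\partial_t\rho_i+\partial_x f_i(\rho_i)=0,\qquad \partial_t(\rho_i\mu_i^p)+\partial_x\big(f_i(\rho_i)\mu_i^p\big)=0 .
\end{equation}
The second equation is the weak form of the statement that $\mu_i^p$ is constant along vehicle trajectories. The {\it demand} $d_i(t)$ is the trace of $f_i(\min\{\rho_i,\rho_i^c\})$ at $x=L_i$. The {\it supply} $S_i(t)$ is the trace of $f_i(\max\{\rho_i,\rho_i^c\})$ at $x=0$. These traces exist; see \ref{appback}.

Let $U_i^p(t)$ and $V_i^p(t)$ count the vehicles of path $p$ that have entered and left link $i$ by time $t$. Let $U_i$ and $V_i$ be their sums over $p$.

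\subsection{The two junction models}

At each junction, the index $0$ denotes the link that is alone on its side. Path flows are conserved:
\begin{equation}\label{cons}
U_j^p=V_i^p\qquad\hbox{whenever $j$ follows $i$ on $p$.}
\end{equation}
At a diverge we require, for a.e.\ $t$ and some probability vector $\alpha(t)$,
\begin{equation}\label{div}
V_0'=\min\Big\{d_0,\ \min_j S_j/\alpha_j\Big\},\qquad U_j'=\alpha_jV_0',
\end{equation}
where $S_j/0=\infty$. When $V_0'>0$, the turning ratios $\alpha_j$ are determined by \eqref{cons}.

A merge with incoming links $1,\dots,m$ has priorities $\pi_k>0$ that sum to one. For $d\in\mathbb R_+^{m+1}$ define
\begin{equation}\label{G}
G_0(d)=\min\{d_0,\,d_1+\dots+d_m\},\qquad G_k(d)=\min\{d_k,\,\pi_k\theta\}\quad(k\ge1),
\end{equation}
where $\theta=\theta(d)\geq0$ is the least number for which $\sum_{k\ge1}G_k=G_0$. We require
\begin{equation}\label{mer}
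V_k'=G_k(S_0,d_1,\dots,d_m)\quad\hbox{a.e.},\qquad k=1,\dots,m.
\end{equation}
For $m=2$ this selects the maximal flow closest to the priority ray, as in \cite{HPF}.

An origin $o$ holds a first-in-first-out (FIFO) point queue. We regard it as the incoming link of a one-branch diverge, with $U_o^p=H_p$, $V_o\le U_o$, $C_o=\infty$ and $\tau_o=0$. Its demand is $\infty$ when $V_o<U_o$, and $U_o'$ otherwise. FIFO means that $V_o^p(t)=U_o^p(s)$ whenever $V_o(t)=U_o(s)$.

A destination has a constant positive supply, which we may truncate at the capacity of the link feeding it. We regard it as the outgoing link of a one-branch diverge, with this supply as its capacity.

\subsection{The delay operator}

\begin{definition}
A solution of the DNL problem consists of entropy solutions $\rho_i$ and weak solutions $\mu_i^p$ of \eqref{pde} on $\mathbb R\times(0,L_i)$, with $\rho_i=0$ for $t<0$, together with origin queues, such that the node conditions above hold. Values of $\mu_i^p$ where $\rho_i=0$ are disregarded.
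\end{definition}

The exit time of a vehicle that enters link or origin $i$ at time $t$ is
\begin{equation}\label{exit}
\lambda_i(t)=\inf\{s\ge t+\tau_i:\ V_i(s)\ge U_i(t)\},\qquad \inf\emptyset=\lambda_i(\infty)=\infty .
\end{equation}
This is the earliest solution of $V_i(\lambda)=U_i(t)$ that respects the free-flow time. As in \cite{BHM}, it applies also when the inflow at time $t$ is zero. For a path $p=(i_1,\dots,i_r)$ with origin $o$, the delay is
$$
D_p(t,h)=\lambda_{i_r}\big(\cdots\lambda_{i_1}(\lambda_o(t))\cdots\big)-t .
$$
We allow the value $+\infty$, because flow around a congested cycle may decay so quickly that the cycle never clears \citep{Dag96}.

\section{Dynamic network loading formulated in cumulative counts}\label{seccount}

The description below follows the variational approach of \cite{Newell} and \cite{VT}. For triangular diagrams it is the link-based model of \cite{HPS}. Dropping the link index, set
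$$
K(\tau,y)=\max_{0\le\rho\le\rho^{jam}}\{\tau f(\rho)-y\rho\}\qquad(\tau\ge0),
$$
\begin{equation}\label{AB}
A(t)=\min_{s\le t}\{U(s)+K(t-s,L)\},\qquad B(t)=\min_{s\le t}\{V(s)+K(t-s,-L)\}.
\end{equation}
The function $K(\cdot,y)$ is convex and nondecreasing, and $K(\tau,y)\ge C\tau-\rho^cy$. Moreover, $K(\tau,L)=0$ exactly when $\tau\le L/v$, and $K(\tau,-L)=L\rho^{jam}$ for $\tau\le L/w$. For origins we put $A_o=U_o$, and for destinations $B=\infty$.

The {\it count system} consists of three conditions.
\begin{itemize}
\item[(C1)] The functions $U_i,V_i$ are nondecreasing, absolutely continuous and zero for $t\le0$. Their slopes are at most $C_i$, and $V_i\le A_i$, $U_i\le B_i$.
\item[(C2)] $U_i^p=M_i^p\circ U_i$ and $V_i^p=M_i^p\circ V_i$, where the $M_i^p\ge0$ are nondecreasing and $\sum_pM_i^p(z)=z$.
\item[(C3)] The node conditions hold with
\begin{equation}\label{dS}
d_i=\begin{cases}C_i&\hbox{if }V_i<A_i\\ A_i'&\hbox{if }V_i=A_i\end{cases}\qquad\qquad
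S_i=\begin{cases}C_i&\hbox{if }U_i<B_i\\ B_i'&\hbox{if }U_i=B_i.\end{cases}
\end{equation}
\end{itemize}
Derivatives agree a.e.\ on a coincidence set, so (C1) and \eqref{dS} already give $V_i'\le d_i$ and $U_i'\le S_i$ a.e.

\begin{lemma}\label{equiv}
Taking cumulative counts is a bijection from solutions of the DNL problem to solutions of the count system.
\end{lemma}

\begin{lemma}\label{link}
Let $U$ be nondecreasing, $C$-Lipschitz and zero for $t\le0$. Then $A$ is nondecreasing and $C$-Lipschitz, and the minimum in \eqref{AB} is attained at some $s\le t-\Delta$. Let $U^n$ be functions of the same kind that converge to $U$ uniformly on $[0,t_1-\Delta]$. Then:
\begin{itemize}
\item[(a)] $A^n\to A$ uniformly on $[0,t_1]$;
\item[(b)] $\|(A^n-A)'\|_{L^1(0,t_1)}\le\|(U^n-U)'\|_{L^1(0,t_1-\Delta)}$;
\item[(c)] if $f$ is strictly concave, then $(A^n)'\to A'$ in $L^1(0,t_1)$.
\end{itemize}
The same statements hold for the map $V\mapsto B$.
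\end{lemma}

\noindent These lemmas are proved in \ref{appequiv} and \ref{applink}.

\section{Well-posedness of the two junction models}\label{secjunc}

We now consider one junction on an interval $[0,t_1]$. The functions $A$ of its incoming links and $B$ of its outgoing links are treated as data. They are nonnegative, nondecreasing and absolutely continuous, with slopes bounded by the respective capacities.

\subsection{The diverge model}

Number the vehicles of the incoming link by a label $z\ge0$. Let $\Gamma_j(z)=\sum_{p\ni j}M_0^p(z)=\int_0^z\beta_j$ count those among the first $z$ that turn into link $j$. Here $\beta(z)$ is a probability vector that is Borel in $z$. Define
\begin{equation}\label{W}
W(z)=\int_0^z\max\Big\{\frac1{C_0},\ \max_j\frac{\beta_j(\zeta)}{C_j}\Big\}\,d\zeta .
\end{equation}
This is the least time in which the junction can serve the first $z$ vehicles. The slope of $W$ lies between two positive constants that do not depend on $\beta$.

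Call a nondecreasing function $V$ with $V(0)=0$ {\it feasible} if $W\circ V$ is $1$-Lipschitz, $V\le A$, and $U_j\doteq\Gamma_j\circ V\le B_j$ for all $j$. Since $(W\circ V)'=\max\{V'/C_0,\max_jU_j'/C_j\}$, this is exactly (C1). Call a feasible $V$ {\it saturated} if $(W\circ V)'=1$ a.e.\ on the open set where $V<A$ and $U_j<B_j$ for all $j$.

\begin{theorem}{\bf (Diverge)}\label{thmdiv}
\begin{itemize}
\item[(a)] There is a largest feasible function. It is saturated, and it remains the largest when restricted to a shorter interval $[0,t_0]$.
\item[(b)] Let $V$ be feasible, with all supplies \eqref{dS} positive a.e. Then $V$ satisfies \eqref{div} if and only if it is saturated, and if and only if it is the largest feasible function.
\item[(c)] Let $V^n$ be feasible and satisfy \eqref{div} for data $(A^n,B^n_j,\beta^n)$, with supplies at least $\delta>0$. Suppose that $A^n,B_j^n,\Gamma_j^n,W^n,V^n$ converge locally uniformly to $A,B_j,\Gamma_j,W,V$. Then $V$ is feasible and saturated. If also the supplies of $V$ are positive, and $(A^n)',(B_j^n)',\beta^n$ converge in $L^1_{loc}$, then $(V^n)'\to V'$ in $L^1$.
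\end{itemize}
\end{theorem}
\begin{proof} See \ref{appdiv}. \end{proof}

\subsection{The merge model}

\begin{theorem}{\bf (Merge)}\label{thmmer}
Given $A_1,\dots,A_m,B_0$, there is exactly one family $V_1,\dots,V_m$ that, with $U_0=\sum_kV_k$, satisfies (C1), \eqref{dS} and \eqref{mer}. Suppose that a sequence of data converges uniformly.
\begin{itemize}
\item[(a)] If the derivatives of the data converge in $L^1$, then $(V_k^n)'\to V_k'$ in $L^1$.
\item[(b)] If $C_k\ge C_0$ for all $k$, then $V_k^n\to V_k$ uniformly.
\end{itemize}
\end{theorem}
\begin{proof} See \ref{appmer}. \end{proof}

\section{Continuity of the delay operator}\label{seccont}

\subsection{A lower bound on the supply}

An exponential lower bound on the supply is due to \citet[Theorem 5.1]{HPF}, who derive it from wave interactions. We need a version that is valid for rough solutions.

\begin{lemma}\label{supply}
On one link, let $U$ satisfy (C1) up to time $t_1$, and let $V$ satisfy it up to time $t_1-\Delta$. Suppose that $V'\ge\delta$ a.e.\ on $\{V<A\}$ up to time $t_1-\Delta$, where $\delta\le C$. Then $S\ge\delta$ a.e.\ up to time $t_1$.
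\end{lemma}
\begin{proof}
It suffices to consider a time $t$ at which $U=B$ and $U'=B'$. Write $B(t)=V(s)+K(t-s,-L)$ with $s\le t-\Delta$. If $V(s)<A(s)$, then for small $\varepsilon>0$
$$
B(t-\varepsilon)\le V(s-\varepsilon)+K(t-s,-L)\le B(t)-\delta\varepsilon ,
$$
so $B'(t)\ge\delta$. If $V(s)=A(s)$, then for some $r\le s$
$$
U(t)=U(r)+K(s-r,L)+K(t-s,-L)\ge U(r)+C(t-r).
$$
Thus $U$ has slope $C$ on $[r,t]$, and $B'(t)=C$.
\end{proof}

Let $\delta_0$ be the least capacity, destinations included. Let $\bar\pi$ be the least priority, or $1$ if there is no merge. Put $\delta_k=\bar\pi^k\delta_0$.

\begin{corollary}\label{delta}
Suppose that the count system holds up to time $k\Delta$. Up to that time, $V_i'\ge\delta_k$ a.e.\ on $\{V_i<A_i\}$, for every link and origin. Every continuation of $U_i$ to time $(k+1)\Delta$ that satisfies (C1) has $S_i\ge\delta_k$ a.e. For solutions on an acyclic network, both bounds hold with a positive constant independent of $k$ and $h$.
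\end{corollary}
\begin{proof}
At a diverge, $V_0'\ge\min\{d_0,\min_jS_j\}$. At a merge,
\begin{equation}\label{share}
G_l(d)\ge\min\{d_l,\pi_ld_0\},
\end{equation}
because $G_l<d_l$ forces $d_0=G_0\le\theta$. Hence, if the supplies immediately downstream of $i$ are at least $\delta\in(0,\delta_0]$, then $V_i'\ge\bar\pi\delta$ on $\{V_i<A_i\}$. Combine this with Lemma \ref{supply} and induct on $k$. On an acyclic network, induct instead on the links, moving upstream from the destinations.
\end{proof}

\subsection{Exit times}

\begin{lemma}\label{times}
Suppose that solutions of the count system converge locally uniformly to a solution, and that $t_n\to t$ in $[0,\infty]$. Then $\lambda_i^n(t_n)\to\lambda_i(t)$ in $[0,\infty]$. On an acyclic network, all delays are bounded by a constant $\bar D$ that depends only on the network and on $\|h\|_{L^1}$.
\end{lemma}
\begin{proof}
Let $\eta>0$ and $s\ge t+\tau_i$, and let $\delta$ be the bound of Corollary \ref{delta} up to time $s+2\eta$. We claim that
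\begin{equation}\label{clear}
U(t)-V(s)<\min\{K(\tau_i+\eta,L),\ \delta\eta\}\quad\Longrightarrow\quad\lambda_i(t)\le s+2\eta ,
\end{equation}
where the term $K$ is omitted for an origin. We first show that $A(s')\ge U(t)$ for $s'\ge s+\eta$. This is clear for an origin. For a link, write $A(s')=U(r)+K(s'-r,L)$. The case $r\ge t$ is again clear. If $r<t$, convexity gives $K(s'-r,L)\ge K(s-r,L)+K(\tau_i+\eta,L)$, so $A(s')\ge V(s)+K(\tau_i+\eta,L)\ge U(t)$. Now, if $V(s+2\eta)<U(t)$, then $V<A$ on $[s+\eta,s+2\eta]$. So $V$ gains at least $\delta\eta$ there, a contradiction. This proves \eqref{clear}.

Passing to the limit in \eqref{exit} gives $\liminf\lambda_i^n(t_n)\ge\lambda_i(t)$. If $\lambda_i(t)<\infty$, apply \eqref{clear} to the $n$-th solution with $s=\lambda_i(t)+\eta$. It gives $\lambda_i^n(t_n)\le\lambda_i(t)+3\eta$ for large $n$. For the last assertion, take $s=t+\tau_i$ and choose $\eta$ so large that the minimum in \eqref{clear} exceeds $\|h\|_{L^1}$.
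\end{proof}

\subsection{The continuity theorem}

\begin{theorem}{\bf (Continuity of the delay operator)}\label{main}
Consider any network of merges and diverges whose fundamental diagrams satisfy {\bf (F)}. For every $h\in L^1_+$, the DNL problem has exactly one solution. If $h^n\to h$ in $L^1$, then all path flows $(U_i^p)'$ and $(V_i^p)'$ converge in $L^1_{loc}$. For every path $p$, the map
$$
D_p:[0,T]\times L^1_+\longrightarrow[0,\infty]
$$
is continuous. In particular, the set of $h$ with finite delays is open, and on it $h\mapsto D_p(\cdot,h)$ is continuous into $C([0,T])$. On an acyclic network this set is all of $L^1_+$.
\end{theorem}

\begin{proof}
By Lemma \ref{equiv}, we may work with the count system.

\medskip\noindent{\bf [Step 1].} {\it Existence and uniqueness.} Suppose that there is a unique solution up to time $k\Delta$; this is trivial for $k=0$. By Lemma \ref{link}, it determines every $A_i$ and $B_i$ up to time $t_1=(k+1)\Delta$. It also determines $M_i^p$ on $[0,U_i(k\Delta)]$. This interval contains every label that can leave link $i$ by time $t_1$, because $A_i(t_1)\le U_i(k\Delta)$. At an origin, $h$ determines $A_o$, and determines $M_o^p$ on $[0,U_o(T)]$. Beyond these intervals, extend the $M_i^p$ linearly, with equal slopes for the paths through $i$. The nodes can now be treated separately on $[0,t_1]$.

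At a merge, Theorem \ref{thmmer} gives a unique solution, which therefore continues the earlier one. At a diverge, take the largest feasible function. It continues the earlier solution, by Theorem \ref{thmdiv}(a),(b). By Corollary \ref{delta}, every feasible continuation has positive supplies. Theorem \ref{thmdiv}(b) then shows that the largest one, and no other, satisfies \eqref{div}.

Finally, set $V_i^p=M_i^p\circ V_i$ and define $U_j^p$ by \eqref{cons}. The $U_j^p$ are nondecreasing and sum to $U_j$, so they have the form required by (C2). This completes the induction.

\medskip\noindent{\bf [Step 2].} {\it Convergence of the flows.} Suppose that all path flows converge in $L^1(0,k\Delta)$. By Lemma \ref{link}, the $A_i^n$ and $B_i^n$ converge uniformly on $[0,t_1]$, and their derivatives converge in $L^1$. By Lemma \ref{label}, the derivatives of the extended functions $M_i^{p,n}$ converge in $L^1_{loc}$. Hence so does $\beta^n$ at every diverge, and $\Gamma_j^n$ and $W^n$ converge locally uniformly.

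At a merge, Theorem \ref{thmmer}(a) gives $L^1$ convergence of the total flows. At a diverge, the $V^n$ are uniformly Lipschitz. Any subsequential limit is a feasible, saturated continuation of the solution for $h$. By Corollary \ref{delta} and Theorem \ref{thmdiv}(b), it equals that solution. Theorem \ref{thmdiv}(c) gives $L^1$ convergence of the total flow. Lemma \ref{label} then gives convergence of all path flows in $L^1(0,t_1)$.

\medskip\noindent{\bf [Step 3].} {\it Delays.} Applying Lemma \ref{times} successively along $p$ gives $D_p(t_n,h^n)\to D_p(t,h)$ whenever $t_n\to t$. The remaining assertions follow from compactness of $[0,T]$ and from the bound $\bar D$.
\end{proof}

\begin{remark}
\cite{HPF} regard their conditions on the data as necessary in view of \cite{BY}. Theorem \ref{main} shows that this kind of non-uniqueness cannot occur in a network of merges and diverges.
\end{remark}

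\subsection{Weak continuity and existence of equilibria}

Consider two further conditions.
\begin{itemize}
\item[(W1)] At each diverge with at least two branches, $C_j\ge C_0$ for every outgoing link $j$.
\item[(W2)] At each merge, either $C_k\ge C_0$ for every incoming link $k$, or all incident diagrams are strictly concave.
\end{itemize}
Both hold if all links have the same capacity. Neither restricts a change of capacity at a node joining just two links.

\begin{theorem}{\bf (Weak continuity)}\label{weak}
Assume {\bf (F)}, (W1) and (W2). Let $h^n,h\in L^1_+$ and suppose that $H^n\to H$ uniformly, as happens when $h^n\rightharpoonup h$ in $L^1$. Then $D_p(t_n,h^n)\to D_p(t,h)$ whenever $t_n\to t$.
\end{theorem}
\begin{proof}
Repeat Step 2 with uniform convergence of the counts as the induction hypothesis. Since $M^{p,n}$ is $1$-Lipschitz,
$$
|M^{p,n}(U)-M^p(U)|\le|U-U^n|+|U^{p,n}-U^p|
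$$
up to time $k\Delta$, and for all times at an origin. So the $M^{p,n}$ and $\Gamma_j^n$ converge locally uniformly. Under (W1), $W$ does not depend on $\beta$. The argument of Step 2 therefore gives uniform convergence at every diverge. At a merge, use either Theorem \ref{thmmer}(b), or Lemma \ref{link}(c) with Theorem \ref{thmmer}(a). The path counts converge by (C2). Step 3 is unchanged.
\end{proof}

Condition (W1) addresses the effect observed by \cite{BY}. If $C_0=2$ and $C_1=C_2=1$, an evenly mixed stream has $W'=1/2$. A stream that alternates between the two branches has $W'=1$, however fine the alternation.

Let $\mathcal P_w$ be the set of paths of the origin-destination pair $w$. A {\it route-choice DUE} for integrable demand rates $r_w\ge0$ is an $h$ with $\sum_{\mathcal P_w}h_p=r_w$ such that, a.e., $h_p(t)>0$ implies that $p$ minimizes $D_p(t,h)$ over $\mathcal P_w$.

Given continuous arrival penalties $\mathcal F_w$, put $\Psi_p(t,h)=D_p(t,h)+\mathcal F_w(t+D_p(t,h))$. A {\it route-and-departure-time DUE} for volumes $Q_w>0$ is an $h$ with $\sum_{\mathcal P_w}\int h_p=Q_w$ such that, a.e., $h_p(t)>0$ implies that $(p,t)$ minimizes $\Psi_p(t,h)$ over $\mathcal P_w\times[0,T]$.

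\begin{corollary}\label{due}
Under {\bf (F)}, (W1) and (W2), a route-choice DUE exists. A route-and-departure-time DUE exists if, in addition, the network is acyclic and for each $w$:
\begin{itemize}
\item[(i)] $s\mapsto\mathcal F_w(s)+(1-c)s$ is nondecreasing, for a constant $c>0$;
\item[(ii)] the horizon opens early, in the sense that $\min_{[0,\bar D]}\mathcal F_w>\bar D+\max_{[t_w,t_w+1+\bar D]}\mathcal F_w$ for some $t_w\in[0,T-1]$.
\end{itemize}
\end{corollary}
\begin{proof}
Given Theorem \ref{weak}, the argument is a familiar one; compare \cite{BH} and \cite{CCL}. Let $\Lambda\subset L^1_+$ be nonempty, convex and weakly compact, hence weakly metrizable. Let $\Phi:\Lambda\to C([0,T];\mathbb R^{\mathcal P})$ be continuous from the weak to the uniform topology. Then $\langle\Phi(h),h-\tilde h\rangle$ is continuous in $h$, affine in $\tilde h$, and zero on the diagonal. By the inequality of \cite{Fan}, some $h\in\Lambda$ minimizes $\langle\Phi(h),\cdot\rangle$ over $\Lambda$. For route choice, take the feasible set as $\Lambda$ and $\Phi=\arctan D$.

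For departure time choice, take $\Phi=\Psi$ and add the constraint $h_p\le R$, where $R$ exceeds every $Q_w$ and every link capacity divided by $c$. There are then numbers $\nu_w$ such that $h_p=R$ a.e.\ on $\{\Psi_p<\nu_w\}$ and $h_p=0$ a.e.\ on $\{\Psi_p>\nu_w\}$. Since $R>Q_w$, we have $\Psi_p\ge\nu_w$ somewhere on $[t_w,t_w+1]$. By (ii), $\Psi_p(0)>\nu_w$.

Suppose that $\{\Psi_p<\nu_w\}$ has a component. Then $\Psi_p=\nu_w$ at its left endpoint. By FIFO, on this component the arrival time increases at rate at least $R/C_i>1/c$, where $i$ is the last link of $p$. By (i), $\Psi_p$ increases there, a contradiction. So $\Psi_p\ge\nu_w$ everywhere, and $h$ is a DUE.
\end{proof}

\section{A network without equilibrium}\label{seccounter}

\begin{theorem}\label{counter}
There is an acyclic network with triangular diagrams, two origins, one destination and three prescribed paths, which satisfies (W1), has at most three links at each node, and has the following properties.
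\begin{itemize}
\item[(a)] There are uniformly bounded $h^n,\tilde h^n$, weakly convergent, with $\|h^n-\tilde h^n\|_{L^1}\to0$, such that the $L^1$ distance between their delays does not tend to zero. Thus the delay operator is neither uniformly continuous on bounded sets nor weakly continuous.
\item[(b)] For certain piecewise constant demand rates, no route-choice DUE exists.
\item[(c)] For the penalty $\mathcal F(s)=\frac12(T_A-s)^++(s-T_A)^+$ and certain volumes, no route-and-departure-time DUE exists when $T_A$ and $T-T_A$ are sufficiently large.
\end{itemize}
\end{theorem}

\subsection{The network}

There are seventeen links, and the paths are
\begin{align*}
p_1&=(1,2,4,6,8,9,11,12,13,14,16,17),\\
p_2&=(1,3,4,6,8,10,11,12,15,17),\\
p_3&=(5,6,7,16,17).
\end{align*}
They determine the nodes. Paths $p_1$ and $p_2$ serve one origin, and $p_3$ serves the other. The nodes after links $11$ and $13$ have one outgoing link; each can be viewed as a binary diverge with an unused branch.

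All diagrams are triangular, with free speed $1$ and jam density $10^4$. Free-flow times are $1$ and capacities are $20$, except that
$$
\tau_3=\tau_9=2,\quad\tau_7=8,\quad\tau_{15}=4,
$$
$$
C_1=6,\quad C_5=10,\quad C_6=13,\quad C_{12}=3,\quad C_{14}=2,\quad C_{16}=11 .
$$
Link $4$ has priority $12/13$ at its merge with link $5$. Link $7$ has priority $10/11$ at its merge with link $14$. The other merges have equal priorities, and the destination has supply $20$. We write $h_j$ for the departure rate on $p_j$, and we translate time freely.

The total volume will be less than $10^4$. Hence $U_i<B_i$ and $A_i(t)=U_i(t-\tau_i)$, so each link is a fixed delay followed by a point queue. By the capacities and \eqref{share}, queues form only at the origins and on links $5$, $11$, $13$ and $14$.

Let $a(t)$ and $b(t)$ be the flows of $p_1$ and $p_2$ into link $1$. These equal $h_1$ and $h_2$ as long as $h_1+h_2\le6$. At time $t+3$, link $4$ discharges
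\begin{equation}\label{y}
y(t)=a(t)+b(t-1)\le12 ,
\end{equation}
and link $5$ discharges $\min\{d_5,13-y(t)\}$. The latter flow leaves link $7$ at time $t+12$. Let $\sigma(t)\in[1,2]$ be the smaller of $2$ and the capacity of link $16$ left unused by link $7$ at time $t+11$. Whenever $d_5(t+3)=10$,
\begin{equation}\label{sigma}
2\sigma(t+1)=\varphi(y(t)),\qquad\hbox{where}\quad\varphi(y)\doteq\min\{4,\max\{2,2y-4\}\}.
\end{equation}

Both $p_1$ and $p_2$ take time $7$ from the entrance of link $1$ to that of link $11$. After free-flow times are subtracted, their origin and link $11$ therefore act as one FIFO queue with service rate $3$. Likewise, links $13$ and $14$ act as one queue with service rate $\sigma$, since a backlog on either makes the demand of link $14$ equal to $2$. Let $\Sigma'=\sigma$ and $\bar H=H_1+H_2$. The exit times $e(t)$ and $\lambda(t)$ from these two queues are given by the point-queue formulas
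\begin{equation}\label{queues}
3e(t)=\max_{r\le t}\{3r+\bar H(t)-\bar H(r)\},\qquad
\Sigma(\lambda(t))=\max_{r\le t}\{\Sigma(e(r))+H_1(t)-H_1(r)\}.
\end{equation}
A departure at time $t$ arrives at $\lambda(t)+13$ on $p_1$, and at $e(t)+14$ on $p_2$. Both functions are absolutely continuous, and a.e.
\begin{equation}\label{rates}
3e'=h_1+h_2\ \hbox{ on }\{e>t\};\qquad(\Sigma\circ\lambda)'\ge h_1,\ \hbox{ with equality on }\{\lambda>e\}.
\end{equation}

\subsection{The obstruction}

The network is built so that, in equilibrium, the route split at time $t$ determines the splits at times $t/2$ and $(t+1)/2$. The next lemma shows that no measurable function can meet these requirements. The idea of excluding measurable equilibria by an ergodic obstruction comes from game theory; see \cite{Simon} and \cite{Levy}.

\begin{lemma}\label{nomeas}
Let $0\le\kappa\le\frac12$. No measurable $u:(0,1)\to\mathbb R$ satisfies, for a.e.\ $t\in(0,1)$,
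\begin{equation}\label{fe}
u\Big(\frac t2\Big)=\varphi\big(u(t)\big),\qquad u\Big(\frac{t+1}2\Big)=\varphi\big(6+\kappa-u(t)\big).
\end{equation}
\end{lemma}
\begin{proof}
The first map in \eqref{fe} fixes $2$ and $4$, and the second exchanges them. Let $E=\{u\notin\{2,4\}\}$, and consider the four points $(t+j)/4$, $0\le j\le3$. For a.e.\ $t\notin E$, none of them is in $E$. For a.e.\ $t\in E$, at most three are. Indeed, $u(t)\ge7/2$ gives $u((t+1)/2)=u((t+1)/4)=2$, while $u(t)\le7/2$ gives $u(t/2)\le3$ and $u(t/4)=2$. Hence $|E|\le\frac34|E|$, so $E$ is null.

Thus $g=u-3$ takes the values $\pm1$, with $g(t/2)=g(t)$ and $g((t+1)/2)=-g(t)$. It follows that $\int_0^1g=0$. On each dyadic interval, $g$ is a rescaled copy of $\pm g$, so its integral there also vanishes. Therefore $g=0$ a.e., a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(a) and (b)]
Let $h_3=10$ on $[-20,20]$ and zero elsewhere. Then \eqref{sigma} holds at all times used below.

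(a) Let $\chi(t)=1$ if the fractional part of $nt$ is below $\frac12$, and $\chi(t)=0$ otherwise. Put $h_1^n=6\chi$ and $h_2^n=6(1-\chi)$ on $[0,2]$, and zero elsewhere. Obtain $\tilde h^n$ by adding $6$ to $h_2^n$ on $[1-\frac1{2n},1]$. The $L^1$ distance is $3/n$. The extra vehicles hold back all later traffic at the origin by half a period. On the intervals $(0,1)$, $(1,2)$ and $(2,3)$, therefore,
$$
y=6\chi,\ \ 6,\ \ 6(1-\chi)\quad\hbox{for }h^n,\qquad\qquad y=6\chi,\ \ 12(1-\chi),\ \ 6\chi\quad\hbox{for }\tilde h^n .
$$
On $(1,2)$, $(2,3)$ and $(3,4)$, the weak limit of $\sigma$ is $\frac32,2,\frac32$ in the first case and $\frac32,\frac32,\frac32$ in the second. Elsewhere it is $1$. Normalize $\Sigma(0)=0$. By \eqref{queues}, $\lambda$ converges uniformly on $[0,2]$ in both cases, and in the limit
$$
\Sigma(\lambda(2))=\max_{0\le r\le2}\{\Sigma(2r)+6-3r\}=6 .
$$
This gives $\lambda(2)=4$ in the first case and $\lambda(2)=9/2$ in the second. The two limits are continuous, so they differ in $L^1$.

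(b) Let the demand rate $h_1+h_2$ be $2$ on $(-1,0)$, $6$ on $(0,1)$, and zero elsewhere. Suppose that $h$ is a DUE. We have $e(t)=\max\{t,2t\}$ on $[-1,1]$. Since $y\le2$ for $t<0$, we have $\sigma=1$ on $(-1,1)$. For $-1<t<0$, \eqref{queues} gives $\lambda(t)\le2t+1<e(t)+1$, so $p_1$ is strictly faster. Hence $h_1=2$ and $h_2=0$ there, and $\lambda(0)=1$.

Now consider $(0,1)$ and use \eqref{rates}. Where $\lambda>2t+1$, we have $h_1=0$ and $\lambda'=0$. Where $\lambda<2t+1$, we have $h_1=6$ and $\lambda'\ge3$. So $|\lambda-2t-1|$ is nonincreasing, and $\lambda=2t+1$ throughout. It follows that
$$
h_1(t)=2\sigma(2t+1)=\varphi(y(2t))\qquad\hbox{for a.e. }t\in(0,1).
$$
By \eqref{y}, $u=h_1$ solves \eqref{fe} with $\kappa=0$, which is impossible.
\end{proof}

Part (c) leads to \eqref{fe} with $\kappa=\frac12$. It is proved in \ref{appsrdc}.

\section{Conclusion}\label{secconc}

On networks of merges and diverges, LWR network loading with spillback is well posed for all integrable departure rates, and the delay operator is continuous. Concavity and finite wave speeds are the only assumptions on the diagrams. At this level of generality, the conclusion cannot be strengthened to uniform or weak continuity.

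Continuity alone also does not ensure that a DUE exists, contrary to the expectation in the conclusion of \cite{HPF}. Conditions (W1) and (W2) restore existence. We have not shown that they are necessary at each individual junction. Our counterexample uses a prescribed path set, and we leave open whether there is one in which every path of the graph is available.

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Mathematical background}\label{appback}

We use two known results on a single link.

{\it Traces} \citep{Panov}. For a bounded entropy solution with continuous flux, the Kruzhkov entropy fluxes $\operatorname{sgn}(\rho-k)(f(\rho)-f(k))$ have strong $L^1_{loc}$ traces at $x=0$ and $x=L$. Taking $k=0$ and $k=\rho^c$ gives strong traces of $f(\rho)$, $f(\min\{\rho,\rho^c\})$ and $f(\max\{\rho,\rho^c\})$. The last two quantities sum to $f(\rho)+C$.

{\it The Lax-Hopf formula} \citep{VT,CB}; see \cite{KR} for the passage to entropy solutions. Let $\rho$ be an entropy solution that vanishes for $t<0$. Define $N$ by $N_t=f(\rho)$, $N_x=-\rho$, and $N=0$ for $t\le0$. With $U=N(\cdot,0)$ and $V=N(\cdot,L)$, one has $N=\min\{N^+,N^-\}$, where
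\begin{equation}\label{LH}
N^+(t,x)=\min_{s\le t}\{U(s)+K(t-s,x)\},\qquad N^-(t,x)=\min_{s\le t}\{V(s)+K(t-s,x-L)\}.
\end{equation}
Conversely, if $U,V$ are nondecreasing, $C$-Lipschitz and zero for $t\le0$, then this formula defines an entropy solution $\rho=-N_x$, with $N_t=f(\rho)$. Its boundary values are $N(\cdot,0)=\min\{U,B\}$ and $N(\cdot,L)=\min\{A,V\}$.

We also need an elementary lemma on changes of variable.

\begin{lemma}\label{label}
Let $X^n,X$ be nondecreasing and absolutely continuous on $[0,t_1]$ and zero at $0$, with $(X^n)'\to X'$ in $L^1$. Let $\beta^n,\beta:\mathbb R_+\to[0,1]$ be Borel. If $\beta^n\to\beta$ in $L^1_{loc}$, then
\begin{equation}\label{weighted}
\int_0^{t_1}|\beta^n(X^n)-\beta(X)|\,\min\{(X^n)',X'\}\,dt\to0 ,
\end{equation}
and $\beta^n(X^n)(X^n)'\to\beta(X)X'$ in $L^1$. Conversely, the latter convergence implies $\int_0^{X^n(t_1)}|\beta^n-\beta|\to0$.
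\end{lemma}
\begin{proof}
Work on a bounded interval containing all the ranges, and let $\gamma$ be continuous. By change of variables, the integral in \eqref{weighted} is at most
$$
\|\beta^n-\gamma\|_{L^1}+\int|\gamma(X^n)-\gamma(X)|X'\,dt+\|\gamma-\beta\|_{L^1}.
$$
This tends to $2\|\gamma-\beta\|_{L^1}$, which is arbitrarily small. The $L^1$ distance between the two products exceeds the integral in \eqref{weighted} by at most $\|(X^n-X)'\|_{L^1}$. For the converse, the first part gives $\beta(X^n)(X^n)'\to\beta(X)X'$. Hence $\int|\beta^n-\beta|(X^n)\,(X^n)'\,dt\to0$.
\end{proof}

\section{Technical proofs}

\subsection{Proof of Lemma \ref{equiv}}\label{appequiv}

\noindent{\bf [Step 1].} By the Lax-Hopf formula, entropy solutions on a link correspond bijectively to pairs $(U,V)$ satisfying (C1).

\medskip\noindent{\bf [Step 2].} We show that the demand and supply are given by \eqref{dS}. The maximum defining $K(\tau,y)$ may be restricted to $\rho\le\rho^c$ if $y\ge0$, and to $\rho\ge\rho^c$ if $y\le0$. So $N^++\rho^cx$ is nondecreasing in $x$, and $N^-+\rho^cx$ is nonincreasing.

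If $V(t)<A(t)$, then $N=N^-$ near $(t,L)$. There $\rho\ge\rho^c$, so $d=C$. If $V(t)=A(t)$, then
\begin{equation}\label{avg}
\int_{L-\varepsilon}^L\rho(t,x)\,dx\le N^+(t,L-\varepsilon)-N^+(t,L)\le\rho^c\varepsilon .
\end{equation}
Suppose that the trace of $f(\max\{\rho,\rho^c\})$ at $L$ were below $C$ on a bounded set $E\subset\{V=A\}$ of positive measure. As $x\to L$, $\rho(\cdot,x)$ would converge in measure on $E$ to a density greater than $\rho^c$. This contradicts \eqref{avg} integrated over $E$. So that trace is $C$, and $d=V'=A'$ a.e.\ on $\{V=A\}$.

At the entrance, $U(t)<B(t)$ gives $N=N^+$ near $(t,0)$, so $S=C$. If $U(t)=B(t)$, then $\int_0^\varepsilon\rho\,dx\ge N^-(t,0)-N^-(t,\varepsilon)\ge\rho^c\varepsilon$. The same argument then gives $S=U'=B'$ a.e.\ on $\{U=B\}$.

\medskip\noindent{\bf [Step 3].} The second equation in \eqref{pde} says that $\mu^p\nabla N=\nabla N^p$ for a Lipschitz function $N^p$ that vanishes for $t\le0$. Its boundary values are $U^p$ and $V^p$. We claim that $N^p$ is constant on each level set $\{N=z\}$. For $z=0$ this follows from $0\le N^p\le N$.

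Let $0<\varepsilon<z$. Take a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ below $z-\varepsilon$ and $0$ above $z-\varepsilon/2$. Since $\nabla N^p$ is parallel to $\nabla N$, the field $\phi(N)\nabla N^p$ is curl-free. It has a potential $P$ that vanishes for $t\le0$. The set $\{N>z-\varepsilon/2\}$ is connected, because $N$ is monotone in each variable, so $P$ is constant on it. Integration in $t$ gives $|N^p-P|\le\varepsilon$ on $\{N\le z\}$. Letting $\varepsilon\to0$ proves the claim.

Thus $N^p=M^p\circ N$, which gives (C2) and determines $\rho\mu^p$. Conversely, given (C2), the functions $\mu^p=(M^p)'(N)$ solve \eqref{pde} with the required boundary counts. At an origin, (C2) is the FIFO condition itself. \qed

\subsection{Proof of Lemma \ref{link}}\label{applink}

Write $K(\tau)$ for $K(\tau,\pm L)$; the proof is the same for both signs. The formula $A(t)=\min_{\tau\ge0}\{U(t-\tau)+K(\tau)\}$ shows that $A$ is nondecreasing and $C$-Lipschitz. Since $K$ is nondecreasing and constant on $[0,\Delta]$, for $t\ge0$ we may restrict \eqref{AB} to $s\in[-\Delta,t-\Delta]$. This gives (a).

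For (b), let $Z=U^n-U$. For $\vartheta\in[0,1]$, let $s_\vartheta(t)$ be the least minimizer of $U(s)+\vartheta Z(s)+K(t-s)$ in that range. It is nondecreasing in $t$, because for $t<t'$ and $s'<s$ convexity gives
$$
K(t-s')+K(t'-s)\le K(t-s)+K(t'-s').
$$
The minimum value is concave and Lipschitz in $\vartheta$, with supergradient $Z(s_\vartheta(t))$. Hence
$$
A^n(t)-A(t)=\int_0^1Z(s_\vartheta(t))\,d\vartheta .
$$
Composition with a monotone function does not increase total variation, so (b) follows.

For (c), strict concavity makes the maximizer defining $K(\tau)$ unique for $\tau>0$. So $K$ is $C^1$ there. Let $t$ be a point at which $A$ and all $A^n$ are differentiable. For any minimizer $s$, the function $U(s)+K(\cdot-s)$ touches $A$ from above at $t$. Hence $A'(t)=K'(t-s)$, and likewise $(A^n)'(t)=K'(t-s_n)$. Every limit point of $s_n$ is a minimizer for $U$, so $(A^n)'(t)\to A'(t)$. Bounded convergence gives (c). \qed

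\subsection{Proof of Theorem \ref{thmdiv}}\label{appdiv}

(a) The zero function is feasible, and so is the pointwise supremum $V$ of all feasible functions. Suppose that all the constraints are strict at $s$. Define $\tilde V=V$ up to time $s$, and afterwards let
$$
W(\tilde V(t))=W(V(s))+\min\{t-s,\varepsilon\}.
$$
The data are nondecreasing, so $\tilde V$ is feasible for small $\varepsilon$. Since $V\ge\tilde V$, the function $W\circ V$ has right derivative $1$ at $s$. The statement on restrictions holds because a feasible function can be continued by a constant.

(b) Feasibility gives $V'\le d_0$ and $U_j'\le S_j$. As the supplies are positive, \eqref{div} holds exactly when at least one of these inequalities is an equality. In that case one may take $\alpha=\beta(V)$. An equality holds automatically a.e.\ where $V=A$ or some $U_j=B_j$. Elsewhere it amounts to $(W\circ V)'=1$. So \eqref{div} is equivalent to saturation.

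Now let $V$ be saturated and $\tilde V$ feasible, and put $O=\{V<\tilde V\}$. On $O$ we have $V<A$. If $t\in O$ and $U_j(t)=B_j(t)$, then $\Gamma_j$ is constant on $[V(t),\tilde V(t)]$. Only countably many values are taken by $\Gamma_j$ on intervals of constancy. Hence $S_j=U_j'=0$ at a.e.\ such $t$, and these times form a null set. So $(W\circ V)'=1\ge(W\circ\tilde V)'$ a.e.\ on $O$. Since $V=\tilde V$ at the left endpoint of each component, $O$ is empty. The converse follows from (a).

(c) Feasibility passes to the limit. If all constraints are strict for $V$ at $t$, they are strict for $V^n$ on a fixed neighborhood of $t$ when $n$ is large. There $W^n\circ V^n$ has slope $1$, and so does its limit.

For the last assertion, it suffices to argue along a subsequence. We may assume that the derivatives of the data, and the integrand of \eqref{weighted} with $X=V$, converge a.e. Then, a.e.,
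\begin{equation}\label{lsc}
\liminf d_0^n\ge d_0,\qquad\liminf S_j^n\ge S_j .
\end{equation}
Indeed, $d_0^n\ge(A^n)'$ always holds, and $d_0^n=C_0$ eventually at each point where $V<A$. The supplies are treated in the same way.

Where $V'>0$, we have $\liminf(V^n)'\ge\min\{d_0,\delta\}>0$. There \eqref{weighted} gives $\beta^n(V^n)\to\beta(V)$ a.e. Using \eqref{div}, \eqref{lsc} and $S_j^n\ge\delta$, we obtain $\liminf(V^n)'\ge V'$ a.e. Therefore
$$
\int_0^{t_1}|(V^n-V)'|=V^n(t_1)-V(t_1)+2\int_0^{t_1}\big((V-V^n)'\big)^+\longrightarrow0 .
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thmmer}}\label{appmer}

Put $x_k=A_k-V_k$ and $a_k=A_k'$ for $k\ge1$. Put $x_0=B_0-U_0$, $a_0=B_0'$ and $d_0=S_0$. For $0\le k\le m$, the problem reads
\begin{equation}\label{ode}
x_k\ge0,\qquad x_k'=a_k-G_k(d),\qquad d_k=\begin{cases}C_k&\hbox{if }x_k>0\\ a_k&\hbox{if }x_k=0.\end{cases}
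\end{equation}

\noindent{\bf [Step 1].} {\it Uniqueness.} We use the principle that monotone conservative maps are $L^1$-contractive \citep{CT}. By \eqref{G}, raising $d_0$ cannot lower any $G_l$. Raising $d_k$, $k\ge1$, cannot lower $G_k$ or $G_0$, and cannot raise any other $G_l$. Since $G_0=\sum_{l\ge1}G_l$, a change in the single coordinate $d_k$ produces increments $[G_l]$ with
$$
\operatorname{sgn}[d_k]\cdot[G_k]=\sum_{0\le l\le m,\ l\ne k}\big|[G_l]\big|\le\big|[d_k]\big| .
$$
For $k\geq1$, the inequality holds because raising $d_k$ has no effect once $G_k<d_k$. In particular, $G$ is Lipschitz. Changing one coordinate at a time gives
$$
\sum_{k=0}^m\xi_k\big(G_k(d)-G_k(\tilde d)\big)\ge0
$$
whenever $|\xi_k|\le1$ and $\xi_k(d_k-\tilde d_k)=|d_k-\tilde d_k|$ for all $k$. For two solutions with the same data, $\xi_k=\operatorname{sgn}(x_k-\tilde x_k)$ has this property. So $\sum_k|x_k-\tilde x_k|$ is nonincreasing, and the solutions coincide.

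\medskip\noindent{\bf [Step 2].} {\it A closure property.} Let $d^n,d$ be uniformly bounded measurable functions with values in $\mathbb R_+^{m+1}$. Suppose that $\liminf d^n\ge d$ a.e., and that $G(d^n)\rightharpoonup q$ with $q\le d$. We claim that $G(d^n)\to G(d)$ in $L^1$.

Replacing $d^n$ by $\max\{d^n,d\}$ changes $G(d^n)$ by $o(1)$ in $L^1$, so assume $d^n\ge d$. Since $q_0=\sum_{k\ge1}q_k$ and $q\le d$, we have $G_0(d^n)\ge G_0(d)\ge q_0$. Weak convergence then forces $G_0(d^n)\to G_0(d)=q_0$ in $L^1$.

The value of $G$ is unchanged when its zeroth argument is replaced by $G_0$. At the cost of another $o(1)$, we may thus assume $d_0^n=G_0(d)$. Now $G_0(d^n)=G_0(d)$ and $\theta^n\doteq\theta(d^n)\le\theta\doteq\theta(d)$.

The sets $E_k=\{d_k\ge\pi_k\theta\}$, $k\ge1$, cover the time interval, by minimality of $\theta$. On $E_k$ we have $G_k(d^n)=\pi_k\theta^n\le G_k(d)$. Off $E_k$ we have $q_k\le d_k=G_k(d)$. So $q_k\le G_k(d)$ a.e. The sums over $k\geq1$ agree, so $q=G(d)$. Hence $\theta^n\rightharpoonup\theta$ on each $E_k$, and $\theta^n\le\theta$ makes this convergence strong. Finally, $G_k(d^n)\ge\min\{d_k,\pi_k\theta^n\}$, and the right side tends to $G_k(d)$ in $L^1$. Since the sums agree, the claim follows.

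\medskip\noindent{\bf [Step 3].} {\it Existence and (a).} Solve the Carath\'eodory system $(x_k^n)'=a_k-G_k(d^n)$ with
$$
d_k^n=a_k+(C_k-a_k)\min\{1,\,n(x_k^n)^+\}.
$$
Its solution is nonnegative, because $(x_k^n)'\ge0$ where $x_k^n\le0$. Along a subsequence, $x^n\to x$ uniformly and $G(d^n)\rightharpoonup q=a-x'$. Define $d$ from $x$ as in \eqref{ode}. Then $\liminf d^n\ge d$. Also $q\le d$, because $q_k\le C_k$ and $x_k'=0$ a.e.\ on $\{x_k=0\}$. By Step 2, $x$ solves \eqref{ode}.

For (a), apply the same argument to the exact solutions for the converging data, along a subsequence with $a^n\to a$ a.e. Step 1 identifies the limit, so the whole sequence converges.

\medskip\noindent{\bf [Step 4].} {\it Proof of (b).} Let $C_k\ge C_0$ for all $k$. We claim that, given (C1), rule \eqref{mer} is equivalent to the following conditions for all $k,l\ge1$:
\begin{equation}\label{gps}
V_k'/\pi_k\ge V_l'/\pi_l\ \hbox{ a.e.\ on }\{x_k>0\},\qquad U_0'=C_0\ \hbox{ a.e.\ on }\{x_k>0,\ x_0>0\}.
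\end{equation}
The first is the processor-sharing rule of \cite{PG}.

Assume \eqref{mer} and $x_k>0$. Then $d_k\ge d_0$, so $G_0=d_0$. Either $G_k=\pi_k\theta$, or $G_k=d_k\ge G_0$ and the other incoming flows vanish. This gives \eqref{gps}.

Conversely, assume \eqref{gps}. Where $x_1=\dots=x_m=0$, we have $V_k'=d_k$ and $\sum_{k\geq1}d_k\le d_0$ a.e., which is \eqref{mer}. Elsewhere $U_0'=d_0$, and $V_k'=\min\{d_k,\pi_k\theta\}$ with $\theta=\max_lV_l'/\pi_l$. This is again \eqref{mer}.

Conditions (C1) and \eqref{gps} are preserved under uniform convergence of data and counts. Compactness and uniqueness now give (b). \qed

\subsection{Proof of Theorem \ref{counter}(c)}\label{appsrdc}

Give volume $12$ to $\{p_1,p_2\}$ and volume $3000$ to $p_3$. Let $T_A$ and $T-T_A$ exceed $2\cdot10^4$. Suppose that $h$ is a DUE, with minimal costs $\nu$ and $\nu_3$ for the two pairs. The cost of a trip is $g(\hbox{arrival time})-t$, where $g(s)=s+\mathcal F(s)$ has slope $\frac12$ before $T_A$ and slope $2$ afterwards.

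\medskip\noindent{\bf [Step 1].} {\it Formula \eqref{sigma} applies.} The free-flow time of $p_3$ is $12$, and its queue is served at rate at least $1$. So $c\doteq\nu_3-12\le6000$. The free-flow cost of $p_3$ is below $\nu_3$ exactly on
$$
J=(T_A-12-2c,\ T_A-12+c)\subset[0,T].
$$
A departure at $t\in J$ must therefore be delayed, at the origin or on link $5$. Hence $d_5(t+1)=10$ a.e.\ on $J$. All users of $p_3$ depart in $\bar J$. Their cost is $\nu_3$, so they arrive by $\sup J+12$, and hence enter link $5$ during $\bar J$. This gives $3000\le10|J|$, so $c\ge100$.

Next, $e(t)\le t+4$ gives $\nu\le\Psi_{p_2}(T_A-14,h)\le22$. The free-flow cost of $p_1$ is at most $22$ only for $t\in[T_A-31,T_A-4]$. Also $\lambda(t)\le t+16$. So \eqref{sigma} holds at every time used below.

\medskip\noindent{\bf [Step 2].} {\it Bounds on $h_1$.} Put $\ell(t)=g^{-1}(\nu+t)-13$. Equilibrium means that $\lambda\ge\ell$ and $e+1\ge\ell$, with equality a.e.\ where $h_1>0$ and where $h_2>0$, respectively. All departures lie in the interval $\{\ell(t)\ge t\}$. Translate time so that this interval starts at $-1$. Then, for some $m>-1$,
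$$
\ell(t)=1+\min\{2t,\ (t+3m)/2\}.
$$
Thus $h_1=0$ outside $[-1,3m+2]$, and $h_2=0$ outside $\{0\le t\le3m\}$. By \eqref{rates},
\begin{equation}\label{hbound}
h_1\le\sigma(\ell)\,\ell'\quad\hbox{a.e.}
\end{equation}
In particular, $h_1\le1$ for $t>m$.

We also have $h_1\le2$ for $t<0$. Indeed, suppose that this holds for $t<-2^{-j}$, as it does for $j=0$. Then $y\le2$ there, so $\sigma=1$ on $(-1,1-2^{-j})$. By \eqref{hbound}, the bound extends to $t<-2^{-j-1}$. The induction also shows that $\sigma=1$ on $(-1,1)$.

\medskip\noindent{\bf [Step 3].} {\it The exit times.} Let $\bar e=\max\{t,\ell-1\}$. Then $e\ge\bar e$, with equality for $t\le-1$. Where $e>\bar e$, we have $h_2=0$ and $e'=h_1/3$. This is less than $\bar e'$: use \eqref{hbound} if $0<t<3m$, and $h_1\le2$ otherwise. Hence $e=\bar e$.

On $(-1,3m+2)$ it follows that $\lambda\ge\ell>e$. Where $\lambda>\ell$, we have $h_1=0$ and $\lambda'=0<\ell'$. Since $\lambda(-1)=\ell(-1)$, we conclude that $\lambda=\ell$ and $h_1=\sigma(\ell)\ell'$ on this interval.

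\medskip\noindent{\bf [Step 4].} {\it The value of $m$.} If $m\le0$, the volume would be at most $6$. So $m>0$. By Step 3 and \eqref{rates},
$$
h_1+h_2=2\ \hbox{ on }(-1,0),\qquad6\ \hbox{ on }(0,m),\qquad\tfrac32\ \hbox{ on }(m,3m),\qquad\tfrac12\sigma(\ell)\ \hbox{ on }(3m,3m+2).
$$
Thus $12\le4+9m$, so $m\ge8/9$. There is no origin queue, and $y\le1+\frac32$ for $t>m+1$. Hence $\sigma=1$ after time $m+2$. Since $\ell(3m)=3m+1>m+2$, the volume is exactly $3+9m$. Therefore $m=1$.

We now have $h_1=\frac12$ on $(1,2)$ and $h_2=0$ on $(-1,0)$. On $(0,1)$ we have $h_1+h_2=6$ and $h_1(t)=2\sigma(2t+1)=\varphi(y(2t))$. By \eqref{y}, $u=h_1$ solves \eqref{fe} with $\kappa=\frac12$. This contradicts Lemma \ref{nomeas}. \qed

\end{document}
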